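# A Perron–Frobenius theorem for magnetic Schrödinger operators on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks which magnetic fields on an oriented surface make the ground state unique and nowhere zero for every scalar potential. The answer is given for all fields except those exactly at a threshold. On the plane, the ground state has these properties if the positive and negative parts of the field each carry less than half a flux quantum. If either part carries more, then some compactly supported potential has a degenerate ground state. The proof goes by way of a sharp bound: in genus zero, the order of vanishing of a ground state is at most the total absolute flux.

## 1. Introduction

The ground state of a Schrödinger operator without magnetic field is unique up to a factor and has no zeros, whatever the potential. Both conclusions can fail in a magnetic field. They survive small perturbations of a fixed operator on a closed surface, but the meaning of "small" then depends on the potential. The goal here is to find the condition on the field alone that preserves them.

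### 1.1. The background

Let $M$ denote the complement of a finite, possibly empty set $\{q_1,\dots,q_h\}$ in a closed, connected, oriented surface. Give $M$ any smooth Riemannian metric. The metric need not be complete, nor extend over the $q_j$. Thus the genus zero case includes the plane and all planar domains with finitely many holes.

Let $L\to M$ be a Hermitian line bundle with a smooth unitary connection $\nabla$. In a local unit frame $\nabla=d-iA$, and the magnetic field is the 2-form $B=dA$. A *potential* is a smooth real function $V$ that is bounded below. Let $\mathbb H$ denote either the space of locally $H^1$ sections for which

$$\int_M |\nabla\psi|^2+(1+|V|)|\psi|^2 \tag{1.1}$$

is finite (the Neumann case), or the closure in that space of the smooth, compactly supported sections (the Dirichlet case). Let $\lambda$ be the largest number such that

$$Q(\psi)=\int_M|\nabla\psi|^2+(V-\lambda)|\psi|^2 \tag{1.2}$$

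is non-negative on $\mathbb H$. A *ground state* is a non-zero $\psi\in\mathbb H$ with $Q(\psi)=0$. The ground states, together with zero, form a complex vector space $E$.

Say that $\nabla$ has the *Perron–Frobenius property* if, for every potential, every ground state is nowhere zero. This implies that $\dim E\le 1$.

Two situations with $B=0$ have been studied closely. Helffer, M. and T. Hoffmann-Ostenhof and Owen [HHOO] describe the nodal lines that appear when the flux through each hole is a half-integer, and they show that the ground state can then be degenerate. Helffer, T. Hoffmann-Ostenhof and Nadirashvili [HHN] prove that the ground state is simple and nowhere zero when there is one hole, its flux is not a half-integer, and the problem has a reflection symmetry. The theorems below need no symmetry, and they allow any number of holes and a non-zero field.

### 1.2. Two measures of flux

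Suppose that $M$ has genus zero and that $\int_M|B|<\infty$. The holonomy around a small, positively oriented circle about $q_j$ converges as the circle shrinks. Write the limit as $e^{2\pi i\varphi_j}$. Each choice of the real numbers $\varphi_j$ defines a signed measure on the sphere,

$$\mathfrak b=\frac{B}{2\pi}+\sum_j\varphi_j\,\delta_{q_j},\tag{1.3}$$

whose total mass is an integer. Let $\mathfrak b_+$ and $\mathfrak b_-$ be the masses of its positive and negative parts. Set

$$\Phi=\min\,(\mathfrak b_++\mathfrak b_-),\qquad \Theta=\min\,\max(\mathfrak b_+,\mathfrak b_-),\tag{1.4}$$

the minima being over the choices of the $\varphi_j$. Thus $\Phi\le 2\Theta$, and

$$\Phi=\frac1{2\pi}\int_M|B|+\sum_j\operatorname{dist}(\varphi_j,\mathbb Z).$$

Set $\Phi=\Theta=\infty$ if $B$ is not integrable.

### 1.3. The threshold

**Theorem 1.1:** *The following hold for any metric on $M$ and either choice of $\mathbb H$.*

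- *If $M$ has genus zero and $\Theta<\frac12$, then $\nabla$ has the Perron–Frobenius property.*
- *Suppose that $M$ has genus zero and $\Theta>\frac12$, or that $M$ has positive genus and $\nabla$ has non-trivial holonomy. Then there is a compactly supported potential with $\dim E=2$.*

A connection with trivial holonomy gives the classical, non-magnetic operator. The theorem therefore decides every case except genus zero with $\Theta=\frac12$. That case is not settled here. It does contain connections without the property, namely the flat ones with exactly two fluxes equal to $\frac12$ and the others zero (see Section 5).

Two instances are worth recording.

If $M$ is the plane or a simply connected planar domain, then $2\pi\Theta$ is the larger of $\int B_+$ and $\int B_-$. The condition in the first bullet is then

$$\int B_+<\pi\quad\text{and}\quad\int B_-<\pi.\tag{1.5}$$

If $M$ is a planar domain with holes and $B=0$, the condition is that the fluxes through the holes have real representatives all of whose subset sums lie in $(-\frac12,\frac12)$. For one hole, this says that the flux is not a half-integer. For two holes, it defines the hexagon where $|\varphi_1|$, $|\varphi_2|$ and $|\varphi_1+\varphi_2|$ are less than $\frac12$.

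### 1.4. The order of vanishing

The first bullet of Theorem 1.1 follows from the case $\Phi<1$ of the next theorem.

**Theorem 1.2:** *If $M$ has genus zero, then a ground state vanishes at any point to order at most $\Phi$. Consequently $\dim E\le 2\lfloor\Phi\rfloor+1$.*

The bound on the order is attained for every integer value of $\Phi$. The bound on $\dim E$ is within a factor of two of the best possible; its optimal form is not determined here. Both remarks are justified in Section 4.2.

For comparison, the multiplicity of a magnetic ground state has no bound in terms of the topology of the surface [CT], [BCC]. Bounds in terms of the curvature were given by Besson, Colbois and Courtois [BCC], and in terms of its $L^1$ norm by Erdős [E].

### 1.5. The idea of the proof

When the holonomy is $\pm1$, ground states can be taken real. The nodal set of such a state contains no closed curve, because changing the sign on one side of the curve would produce a second minimizer. This argument appears in [HHOO] and in Lemma 3.8 of [TW].

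A complex ground state typically has isolated zeros, so there is no sign to change. One can still keep its modulus and change its phase. The gradient of the phase will be viewed as a flow whose sources are the flux and the zeros. The strength of a source at a zero may be altered by any integer. A minimal cut identifies an alteration that increases the flow nowhere and sends at most $\Phi$ units through the boundary of a chosen small disk. If the ground state vanished to higher order at the center of the disk, then this alteration would lower the energy.

### 1.6. A convention and a table of contents

The letter $c$ denotes a positive constant that is independent of the small parameter at hand. Its value can change from line to line.

1. Introduction
2. Basic technology
3. Changing the phase
4. The zeros of a ground state
5. Fields beyond the threshold

## 2. Basic technology

This section collects two standard facts.

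### 2.1. Behavior near a zero

A ground state is a smooth solution of $\nabla^*\nabla\psi+(V-\lambda)\psi=0$. Given $p\in M$, fix a unit frame near $p$ and an isothermal coordinate $z$ centered at $p$.

**Lemma 2.1:** *A ground state vanishes to finite order at $p$. If the order is $n\ge1$, then the leading term of its Taylor expansion is $az^n+b\bar z^n$ with $(a,b)\neq(0,0)$.*

**Proof of Lemma 2.1:** The order is finite by the strong unique continuation theorem [A]. The equation writes the Euclidean Laplacian of $\psi$ as a combination of $\psi$ and $d\psi$ with smooth coefficients. The leading term is therefore a harmonic, homogeneous polynomial. ∎

### 2.2. Sections with a given modulus

**Lemma 2.2:** *Let $\psi\in\mathbb H$. Suppose that $\phi$ is a locally bounded, locally $H^1$ section for which (1.1) is finite, and that $|\phi|=|\psi|$ outside a compact set. Then $\phi\in\mathbb H$.*

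**Proof of Lemma 2.2:** Only the Dirichlet case needs an argument. Take smooth, compactly supported sections $\psi_k$ that converge to $\psi$ in $\mathbb H$. Fix a smooth, compactly supported function $f\ge0$ with $|\phi|\le|\psi|+f$. Let $\phi_k$ be the fiberwise nearest-point projection of $\phi$ to the disk of radius $|\psi_k|+f$. It has compact support, so it is in $\mathbb H$. Moreover,

$$|\phi_k|\le|\phi|,\qquad|\nabla\phi_k|\le|\nabla\phi|+|\nabla\psi_k|+|df|,\qquad|\phi-\phi_k|\le|\psi-\psi_k|.$$

Thus $\{\phi_k\}$ is bounded in $\mathbb H$ and converges to $\phi$ in $L^2$. It follows that $\phi\in\mathbb H$. ∎

## 3. Changing the phase

This section makes no use of the Schrödinger equation. The surface $M$ has genus zero here and in Section 4.

### 3.1. A lemma about 1-forms

Let $X$ be a compact, connected Riemannian surface of genus zero with smooth boundary components $C_0,\dots,C_r$. Let $\alpha$ be a smooth real 1-form on $X$. For $j\geq1$, set $a_j=\oint_{C_j}\alpha$, and choose $b_j\in[-\pi,\pi]$ congruent to $a_j$ modulo $2\pi$. Define

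$$F=\int_X|d\alpha|+\sum_{j\ge1}|b_j|.\tag{3.1}$$

**Lemma 3.1:** *Given $\eta>0$, there is a Lipschitz map $\chi:X\to\mathbb R/2\pi\mathbb Z$ such that $\beta=\alpha+d\chi$ has the following properties.*

- *At almost every point, $|\beta(\xi)|\le|\alpha(\xi)|+\eta|\xi|$ for all tangent vectors $\xi$.*
- $\oint_{C_0}|\beta|\le F$.

The proof is a form of max-flow/min-cut duality; see [G] for networks and [S] for the continuum.

**Proof of Lemma 3.1:** The proof has four parts. Part 1 chooses the periods of $\beta$. Parts 2 and 3 show that no cut obstructs these periods. Part 4 constructs $\beta$.

*Part 1:* Let $\mathcal L$ be the space of real Lipschitz functions $u$ on $X$ that are constant on each $C_j$ with $j\ge1$. Denote these constants by $u_j$. Fix a small $\tau>0$ and define

$$P(u)=\int_X|du\wedge\alpha|+\tau\int_X|du|,\qquad N(u)=\sum_{j\ge1}|b_j|u_j+\int_Xu\,|d\alpha|,$$

$$\mu(u)=\sum_{j\ge1}a_ju_j-\int_Xu\,d\alpha,\qquad \nu(u)=\sum_{j\ge1}b_ju_j-\int_Xu\,d\alpha .$$

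Stokes' theorem says that

$$\int_Xdu\wedge\alpha=\mu(u)+\oint_{C_0}u\,\alpha.\tag{3.2}$$

Hence $|\mu(u)|\le P(u)$ if $u=0$ on $C_0$. Also, $|\nu(u)|\le N(|u|)$ for all $u$.

There is a number $\kappa>0$ such that $P(u)\ge\kappa$ whenever $u=0$ on $C_0$ and $|u_j|=1$ for some $j$. To see this, integrate $du$ along a band of arcs from $C_0$ to $C_j$.

Let $\mathcal U$ be the set of $u\in\mathcal L$ with $0\le u\le1$, with $u=1$ on $C_0$, and with every $u_j\in\{0,1\}$. Set $G=P+N$. Since $G(1)=F$, there is $w\in\mathcal U$ with

$$G(w)\le F\qquad\text{and}\qquad G(w)\le\inf_{\mathcal U}G+\tau\kappa.\tag{3.3}$$

Set $z_j=b_j$ if $w_j=1$, and $z_j=a_j$ if $w_j=0$. These will be the periods of $\beta$. Define

$$Z(u)=\sum_{j\ge1}z_ju_j-\int_Xu\,d\alpha.$$

*Part 2:* Suppose that $v\in\mathcal L$ obeys $|v|\le1$ and that every $v_j$ is in $\{0,\pm1\}$. Write $v=v'+v''$ with $v''=\max(-w,\min(v,w))$. Then $v'=0$ on $C_0$. The pair $(v'_j,v''_j)$ is $(0,v_j)$ if $w_j=1$, and it is $(v_j,0)$ if $w_j=0$. Therefore

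$$Z(v)=\mu(v')+\nu(v'').$$

Set $\tilde w=(w-|v|)_+=w-|v''|$. The functions $|v'|$ and $\tilde w$ are the positive and negative parts of $|v|-w$, so

$$P(v')+P(\tilde w)=P(|v|-w)\le P(v)+P(w).$$

Meanwhile, $|\mu(v')|\le P(v')$ and $|\nu(v'')|\le N(w)-N(\tilde w)$. These inequalities give

$$|Z(v)|\le P(v)+G(w)-G(\tilde w).\tag{3.4}$$

Since $G(\tilde w)\ge0$, a first consequence of (3.4) is

$$|Z(v)|\le P(v)+F.\tag{3.5}$$

A second consequence is

$$|Z(v)|\le(1+\tau)P(v)\quad\text{if }v=0\text{ on }C_0.\tag{3.6}$$

Indeed, $\tilde w$ is in $\mathcal U$ in this case, so $|Z(v)|\le P(v)+\tau\kappa$ by (3.3). This implies (3.6) if some $v_j$ is non-zero. If every $v_j$ is zero, then $Z(v)=\mu(v)$, and (3.6) follows from (3.2).

*Part 3:* Now let $u$ be any non-zero element of $\mathcal L$, and set $m=\max_{C_0}|u|$. Take numbers $0=t_0<t_1<\dots<t_l=\max|u|$ that include $m$ and all of the $|u_j|$. Define

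$$v^i=\operatorname{sign}(u)\,\min\Big(1,\frac{(|u|-t_{i-1})_+}{t_i-t_{i-1}}\Big).$$

Each $v^i$ is of the kind considered in Part 2, and

$$u=\sum_i(t_i-t_{i-1})v^i,\qquad P(u)=\sum_i(t_i-t_{i-1})P(v^i).$$

The function $v^i$ vanishes on $C_0$ when $t_{i-1}\ge m$. Use (3.6) for these indices and (3.5) for the others to obtain

$$|Z(u)|\le(1+\tau)P(u)+F\max_{C_0}|u|.\tag{3.7}$$

*Part 4:* The right side of (3.7) is a norm of the triple $(du\wedge\alpha,\,du,\,u|_{C_0})$ in $L^1\oplus L^1\oplus C^0$. The Hahn–Banach theorem therefore supplies a function $s$ with $|s|\le1+\tau$, a 1-form $\gamma$ with $|\gamma|\le\tau(1+\tau)$, and a signed measure $\sigma$ on $C_0$ of total variation at most $F$, such that $\beta=s\alpha+\gamma$ obeys

$$Z(u)=\int_Xdu\wedge\beta-\int_{C_0}u\,d\sigma\qquad\text{for all }u\in\mathcal L.$$

The lemma's first bullet holds if $\tau$ is small enough. Comparison with (3.2) gives

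$$\int_Xdu\wedge(\beta-\alpha)=\sum_{j\ge1}(z_j-a_j)u_j+\int_{C_0}u\,d\sigma-\oint_{C_0}u\,\alpha.\tag{3.8}$$

Taking $u$ to have support in the interior shows that the bounded form $\beta-\alpha$ is closed. Its local primitives are Lipschitz up to the boundary. By (3.8) and Stokes' theorem, its period on $C_j$ is $z_j-a_j\in2\pi\mathbb Z$ for $j\ge1$. These curves generate $H_1(X;\mathbb Z)$ because $X$ has genus zero. Thus $\beta-\alpha=d\chi$ for a Lipschitz map $\chi$ to $\mathbb R/2\pi\mathbb Z$.

Finally, (3.8) identifies $\alpha+d\chi$ along $C_0$ with the measure $\sigma$. This proves the second bullet. ∎

### 3.2. The comparison section

Let $D\subset M$ be a smooth closed disk, and let $\phi$ be a continuous section along $\partial D$. Suppose that $x_1,\dots,x_l$ are cyclically ordered points of $\partial D$ where $\phi\ne0$, and set $x_{l+1}=x_1$. Transport $\phi(x_i)$ along $\partial D$ to $x_{i+1}$, and take its angle with $\phi(x_{i+1})$, a number in $[0,\pi]$. The *turning* of $\phi$ is the supremum, over all such sets of points, of the sum of these angles.

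**Proposition 3.2:** *Suppose that $\Phi<\infty$, and let $\psi$ be a smooth section of $L$. There is a locally Lipschitz section $\phi$ on $M-\operatorname{int}D$ with the following properties.*

- *$|\phi|=|\psi|$ everywhere, and $|\nabla\phi|\le|\nabla\psi|$ almost everywhere.*
- *The same inequality holds for the derivatives along $\partial D$, almost everywhere on $\partial D$.*
- *The turning of $\phi$ on $\partial D$ is at most $2\pi\Phi$.*

**Proof of Proposition 3.2:** The proof has two parts.

*Part 1:* Exhaust $M-\operatorname{int}D$ by compact sets $K_k$, each obtained by deleting small disks about the $q_j$. By transversality, there is a smooth section $\psi_k$ on $K_k$, within $1/k$ of $\psi$ in the $C^1$ norm, that has finitely many zeros and none on $\partial K_k$. Delete a small disk about each zero, chosen so that $|\psi_k|<1/k$ on it. Call the resulting surface $X$, and set $C_0=\partial D$.

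Let $e=\psi_k/|\psi_k|$, and define the real 1-form $\alpha$ on $X$ by $\nabla e=i\alpha e$. Then $d\alpha=-B$, and the holonomy around a loop is $\exp(-i\oint\alpha)$. If $C_j$ bounds a deleted disk $\Delta$ about a zero, then $|b_j|\le\int_\Delta|B|$. If $\Delta$ is the disk about $q_i$, the same bound holds with $2\pi\operatorname{dist}(\varphi_i,\mathbb Z)$ added. The number in (3.1) therefore obeys

$$F\le2\pi\Phi.\tag{3.9}$$

Note that the number of zeros of $\psi_k$ does not enter this bound.

*Part 2:* Take $\chi$ and $\beta$ from Lemma 3.1 and set

$$\phi_k=(|\psi_k|-1/k)_+\,e^{i\chi}e .$$

This extends by zero to a Lipschitz section on $K_k$. For a tangent vector $\xi$,

$$|\nabla_\xi\psi_k|^2=(\partial_\xi|\psi_k|)^2+|\psi_k|^2\alpha(\xi)^2,\qquad |\nabla_\xi\phi_k|^2\le(\partial_\xi|\psi_k|)^2+|\psi_k|^2\beta(\xi)^2 .$$

Thus, if $\eta$ is small enough,

$$|\nabla_\xi\phi_k|\le|\nabla_\xi\psi|+\tfrac2k|\xi|\tag{3.10}$$

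almost everywhere. The right side of (3.10) is continuous. Integrating (3.10) along arcs parallel to $\partial D$, and letting these arcs approach $\partial D$, shows that it also holds for the derivative along $\partial D$.

By the Arzelà–Ascoli theorem, a subsequence of $\{\phi_k\}$ converges locally uniformly to a section $\phi$. The derivatives converge weakly, so the first two bullets hold.

The unit section $e^{i\chi}e$ has turning at most $\oint_{\partial D}|\beta|\le2\pi\Phi$. It converges to $\phi/|\phi|$ at each point of $\partial D$ where $\psi\ne0$. This gives the third bullet. ∎

## 4. The zeros of a ground state

### 4.1. Proof of Theorem 1.2

Assume that $\Phi<\infty$, and let $\psi$ be a ground state that vanishes to order $n\ge1$ at $p$. The proof has three parts.

*Part 1:* Use the frame and the coordinate from Lemma 2.1. For small $R$, apply Proposition 3.2 to the disk $D_R=\{|z|\le R\}$ to obtain a section $\phi_R$. Define functions on the circle by

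$$h_R(\theta)=R^{-n}\psi(Re^{i\theta}),\qquad g_R(\theta)=R^{-n}\phi_R(Re^{i\theta}).$$

As $R\to0$, the functions $h_R$ converge in $C^1$ to $h=ae^{in\theta}+be^{-in\theta}$. The connection form is bounded near $p$, so the proposition gives $|g_R|=|h_R|$ and $|g_R'|\le|h_R'|+cR$. Along some sequence $R\to0$, the $g_R$ therefore converge, uniformly and in $H^{1/2}$, to a Lipschitz function $g$ with $|g|=|h|$ and $|g'|\le|h'|$.

Write $g=\sum_j\hat g_je^{ij\theta}$ and $H=|a|^2+|b|^2$. Then

$$\sum_j|\hat g_j|^2=H,\qquad\sum_jj^2|\hat g_j|^2\le n^2H.\tag{4.1}$$

*Part 2:* Extend $\phi_R$ over $D_R$ as a harmonic function in the chosen frame. The result is in $\mathbb H$ by Lemma 2.2, so $Q(\phi_R)\ge0=Q(\psi)$. Outside $D_R$, the integrand in (1.2) is no larger for $\phi_R$ than for $\psi$. The integral over $D_R$ must therefore be at least as large for $\phi_R$ as for $\psi$.

Both sections are $O(R^n)$ on $D_R$, and both have Dirichlet integral $O(R^{2n})$ there. The terms that involve $A$ or $V-\lambda$ contribute $O(R^{2n+1})$. Hence

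$$\int_{D_R}|d\phi_R|^2\ge\int_{D_R}|d\psi|^2-cR^{2n+1}.$$

These integrals are conformally invariant. Divide by $2\pi R^{2n}$ and pass to the limit to find

$$\sum_j|j|\,|\hat g_j|^2\ge nH.\tag{4.2}$$

Together, (4.1) and (4.2) imply that

$$\sum_j(|j|-n)^2|\hat g_j|^2\le n^2H-2n^2H+n^2H=0 .$$

So $g$ contains only the frequencies $\pm n$. In particular, $g(\theta+\pi/n)=-g(\theta)$.

*Part 3:* Fix $\theta_0$ with $h(\theta_0)\ne0$, and take the $2n$ points of $\partial D_R$ with arguments $\theta_0+i\pi/n$, for $i=1,\dots,2n$. In the chosen frame, parallel transport between consecutive points tends to the identity as $R\to0$. By Part 2, each of the $2n$ angles in the definition of the turning of $\phi_R$ tends to $\pi$. The third bullet of Proposition 3.2 now gives $2\pi n\le2\pi\Phi$, which is the asserted bound.

To bound $\dim E$, filter $E$ by the order of vanishing at $p$. The quotient for order zero has dimension at most 1. By Lemma 2.1, each later quotient has dimension at most 2. No order exceeds $\lfloor\Phi\rfloor$, so $\dim E\le2\lfloor\Phi\rfloor+1$. ∎

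If $\Theta<\frac12$, then $\Phi<1$, and so a ground state has no zeros. This proves the first bullet of Theorem 1.1.

### 4.2. Equality

The following example is that of Aharonov and Casher [AC]. Take $M=S^2$, and give a line bundle of degree $n\ge0$ a connection whose field is $b$ times the area form, with $b\ge0$. Then $\Phi=n$. In an oriented orthonormal frame,

$$\int_M|\nabla\psi|^2-b|\psi|^2=\int_M|\nabla_1\psi+i\nabla_2\psi|^2 .$$

For $V=-b$, the space $E$ is therefore the space of holomorphic sections. It has dimension $\Phi+1$, and it contains a section that vanishes to order $\Phi$ at any given point.

## 5. Fields beyond the threshold

This section proves the second bullet of Theorem 1.1. The potential will consist of two wells, joined by channels whose contributions cancel. The surface $M$ can now have any genus.

### 5.1. From arcs to potentials

Let $\gamma_0,\dots,\gamma_l$ be smooth embedded arcs in $M$ from a point $x$ to a point $y\neq x$, disjoint except for their endpoints. Fix unit frames near $x$ and $y$. Parallel transport along $\gamma_j$ is then multiplication by a unit complex number $U_j$. Call the system of arcs *balanced* if one of the following holds.

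- The origin lies in the interior of the convex hull of the $U_j$.
- The holonomy group of $\nabla$ is $\{\pm1\}$, and there are two arcs, with $U_1=-U_0$.

In the second case $L$ is the complexification of a flat real line bundle, and the frames will be taken real.

**Lemma 5.1:** *If there is a balanced system of arcs, then some compactly supported potential has $\dim E=2$.*

The method of proof, approximating a graph and then using transversality to keep an exact multiplicity, is due to Colin de Verdière [C].

**Proof of Lemma 5.1:** The proof has three parts.

*Part 1:* Fix a small $\delta>0$. Let $\ell_j$ be the length of $\gamma_j$, and let $T_j$ be its $\delta$-neighborhood. Take a smooth function $\chi_j$ with values in $[0,1]$ that equals 1 on $T_j$ and vanishes at distance greater than $\delta+\delta^2$ from $\gamma_j$. Take smooth functions $\omega_x,\omega_y\geq0$ with integral 1, bounded by $c\delta^{-2}$, and supported in the disks $D_x,D_y$ of radius $\delta$ about $x,y$.

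Given parameters $w_j>0$ and $d_x,d_y\in\mathbb R$, define

$$\sigma=\delta+\sum_j\frac{w_j\ell_j}{2\delta}\chi_j,\qquad q(u)=\int_M\sigma|\nabla u|^2+(\delta+d_x\omega_x+d_y\omega_y)|u|^2 .\tag{5.1}$$

The domain of $q$ is the $V=0$ version of $\mathbb H$. The parameters are confined to a small ball, to be specified in Part 3. Use the frames to set

$$t(u)=(t_x,t_y)=\Big(\int\omega_xu,\ \int\omega_yu\Big)\in\mathbb C^2 .$$

Let $e_j(u)=\frac{\ell_j}{2\delta}\int_{T_j}|\nabla u|^2$. The disk $D_x$ lies in $T_j$, and the connection form is bounded on it. The Poincaré inequality therefore gives

$$\delta^{-2}\int_{D_x}|u-t_x|^2\le c\int_{D_x}|du|^2\le c\delta\,\big(e_j(u)+|t|^2\big).\tag{5.2}$$

By the trace inequality, the right side also bounds the mean of $|u-t_x|^2$ on any diameter of $D_x$. The same statements hold at $y$. In particular,

$$\Big|\int\omega_x|u|^2-|t_x|^2\Big|+\Big|\int\omega_y|u|^2-|t_y|^2\Big|\le c\delta\,\big(e_j(u)+|t|^2\big).\tag{5.3}$$

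It follows that $q$ is coercive on the kernel of $t$ when $\delta$ is small. The minimum

$$R_\delta(t)=\min\{q(u):t(u)=t\}$$

is then attained at a unique $u$, and it defines a Hermitian form on $\mathbb C^2$. If this form is zero, then $q$ is non-negative and has a two-dimensional null space.

*Part 2:* This part shows that, as $\delta\to0$, the form $R_\delta$ converges to

$$R_0(t)=\sum_jw_j|t_y-U_jt_x|^2+d_x|t_x|^2+d_y|t_y|^2.\tag{5.4}$$

The curves parallel to $\gamma_j$ at signed distance in $(-\delta,\delta)$ run from a diameter of $D_x$ to a diameter of $D_y$. Each has length $\ell_j+O(\delta)$ and parallel transport $U_j+O(\delta)$. Integrate $\nabla u$ along each curve, apply the Cauchy–Schwarz inequality, and average over the curves. With the bound on the diameters from Part 1, this gives

$$|t_y-U_jt_x|\le(1+o(1))\,e_j(u)^{1/2}+o(1)|t| .$$

This inequality and (5.3) imply that $\liminf R_\delta(t)\ge R_0(t)$.

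For the reverse inequality, fix $\epsilon>0$. There is a smooth, compactly supported section $u$, equal to $t_x$ near $x$ and to $t_y$ near $y$, with

$$\ell_j\int_{\gamma_j}|\nabla u|^2\le|t_y-U_jt_x|^2+\epsilon\quad\text{for all }j.$$

To construct it, interpolate almost linearly in a parallel frame along each arc, and extend with zero normal covariant derivative away from the endpoints. Using this fixed $u$ in (5.1) and letting $\delta\to0$ gives $\limsup R_\delta(t)\le R_0(t)+c\epsilon$.

For fixed $t$, the number $R_\delta(t)$ is an infimum of affine functions of the parameters, so it is concave in them. It is therefore continuous in the parameters, and its convergence to $R_0(t)$ is locally uniform.

*Part 3:* Since the system is balanced, there are positive $w_j$ with $\sum w_jU_j=0$. With $d_x=d_y=-\sum w_j$, the form $R_0$ is zero. Center the ball of parameters at this point.

In the first balanced case the $U_j$ span $\mathbb C$ over $\mathbb R$. The linear map from the parameters to $R_0$ is then onto the space $\mathcal S$ of Hermitian forms. In the second case it is onto the space $\mathcal S$ of real symmetric forms, and $R_\delta$ is also real.

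Restrict the parameters to an affine subspace through the center that this map identifies with $\mathcal S$. For small $\delta$, the map $R_0\mapsto R_0-R_\delta$ sends a fixed small closed ball about the origin of $\mathcal S$ into itself. Brouwer's theorem gives a fixed point, and $R_\delta=0$ there.

Use these parameters, and write $\psi=\sigma^{1/2}u$. Integration by parts gives

$$q(u)=\int_M|\nabla\psi|^2+(V+1)|\psi|^2,\qquad V=\frac{\operatorname{div}\operatorname{grad}\sigma^{1/2}}{\sigma^{1/2}}+\frac{\delta+d_x\omega_x+d_y\omega_y}{\sigma}-1 .$$

This $V$ is smooth and compactly supported. It has $\lambda=-1$ and $\dim E=2$. ∎

### 5.2. Finding the arcs

The next lemma, with Lemma 5.1, completes the proof of Theorem 1.1.

**Lemma 5.2:** *A balanced system of arcs exists under either hypothesis in the second bullet of Theorem 1.1. One also exists whenever the holonomy group is $\{\pm1\}$.*

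**Proof of Lemma 5.2:** If the holonomy group is $\{\pm1\}$, then some simple closed curve has holonomy $-1$. Cut that curve into two arcs.

Assume from now on that the holonomy group is not contained in $\{\pm1\}$. Identify the unit circle with $\mathbb R/\mathbb Z$. It is enough to find arcs whose transports lie in no closed half circle. This is an open condition on the transports, so approximate values suffice. The construction has three parts.

*Part 1:* Suppose that $M$ has genus zero. Let $\Delta_1,\dots,\Delta_l$ be disjoint smooth closed disks in the sphere whose boundaries lie in $M$. Let $f_i$ be the flux through $\Delta_i$, so that its boundary has holonomy $e^{2\pi if_i}$.

Take an arc $\gamma_0$ in $M$ that misses the disks. Join one side of $\gamma_0$ to the disks by disjoint paths in $M$. Let $\gamma_i$ run between the endpoints of $\gamma_0$, on that side, along the boundary of a thin neighborhood of the union of $\gamma_0$ with the first $i$ disks and paths. If the thickness increases with $i$, then these arcs are disjoint except for their endpoints. As the thicknesses tend to zero, their transports tend, up to a rotation or reflection of the circle, to

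$$0,\quad f_1,\quad f_1+f_2,\quad\dots,\quad f_1+\dots+f_l.\tag{5.5}$$

*Part 2:* Suppose in addition that $\Theta>\frac12$. Assume first that $B$ is integrable, and choose all $\varphi_j$ in $[-\frac12,\frac12]$. Remove from $\mathfrak b$ the atoms of mass $\pm\frac12$. Let $m_+$ and $m_-$ be the masses of the positive and negative parts of what remains. They are not both zero, by the assumption on the holonomy. Reverse the orientation if necessary so that $m_+\ge m_-$.

If $m_+>\frac12$, take finitely many disjoint small disks, in the set where $B>0$ and about the remaining positive atoms, with each $f_i\in(0,\frac12)$ and $\sum f_i>\frac12$. Keep the disks up to the first index at which the partial sum exceeds $\frac12$. All gaps between the points in (5.5) are then less than $\frac12$, as required. The same construction works when $B$ is not integrable.

If $m_+\le\frac12$, then at least one atom was removed, because $\Theta>\frac12$. Suppose that exactly one was. The total mass of $\mathfrak b$ is an integer, so $m_+=\frac12$ and $m_-=0$. Giving that atom the mass $-\frac12$ would show that $\Theta\le\frac12$. Hence at least two atoms were removed. Let $\Delta_1$ and $\Delta_3$ be very small disks about two of them, and let $\Delta_2$ have flux $f\in(0,\frac12)$. The points in (5.5) are then as close as desired to $0,\frac12,\frac12+f,f$. These lie in no closed half circle.

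*Part 3:* Suppose that $M$ has positive genus. There is a non-separating simple closed curve $a$ whose holonomy is not $\pm1$. If $B\ne0$, such a curve is obtained by deforming any non-separating curve through the support of $B$. If $B=0$, it exists because non-separating curves generate $H_1(M;\mathbb Z)$. Orient $a$ so that its holonomy is represented by $f\in(0,\frac12)$.

Let $b$ be a simple closed curve that crosses $a$ once, and let $g\in\mathbb R/\mathbb Z$ be its holonomy. Choose an integer $k$ such that $g+kf$ has a representative $g'$ in $(\frac12-f,\frac12+f)$.

A thin neighborhood of $a\cup b$ is a torus with a disk removed. Identify this torus with $\mathbb R^2/\mathbb Z^2$ using the homology basis $[a]$, $[b]+k[a]$. The four segments from $(0,0)$ to $(\pm\frac12,\pm\frac12)$ project to arcs with common endpoints and disjoint interiors, and the identification can be chosen so that they miss the removed disk. As the neighborhood is shrunk onto $a\cup b$, their transports tend, up to a rotation, to

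$$0,\quad f,\quad g',\quad g'+f .$$

The sequence $0,\,f,\,g',\,g'+f,\,1$ goes once around the circle in steps of absolute value less than $\frac12$. These four points therefore lie in no closed half circle. ∎

## References

[AC] Y. Aharonov and A. Casher, *Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field*, Phys. Rev. A 19 (1979).

[A] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957).

[BCC] G. Besson, B. Colbois and G. Courtois, *Sur la multiplicité de la première valeur propre de l'opérateur de Schrödinger avec champ magnétique sur la sphère $S^2$*, Trans. Amer. Math. Soc. 350 (1998).

[C] Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup. 20 (1987).

[CT] Y. Colin de Verdière and N. Torki, *Opérateur de Schrödinger avec champ magnétique*, Sémin. Théor. Spectr. Géom. (Grenoble) 11 (1992–93).

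[E] L. Erdős, *Spectral shift and multiplicity of the first eigenvalue of the magnetic Schrödinger operator in two dimensions*, Ann. Inst. Fourier 52 (2002).

[G] D. Gale, *A theorem on flows in networks*, Pacific J. Math. 7 (1957).

[HHN] B. Helffer, T. Hoffmann-Ostenhof and N. Nadirashvili, *Periodic Schrödinger operators and Aharonov–Bohm Hamiltonians*, Mosc. Math. J. 3 (2003).

[HHOO] B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and M. P. Owen, *Nodal sets for groundstates of Schrödinger operators with zero magnetic field in non simply connected domains*, Comm. Math. Phys. 202 (1999).

[S] G. Strang, *Maximal flow through a domain*, Math. Programming 26 (1983).

[TW] C. H. Taubes and Y. Wu, *Topological aspects of $\mathbb Z/2\mathbb Z$ eigenfunctions for the Laplacian on $S^2$*, arXiv preprint (2021).
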